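# Nonperturbative OTOC of Anharmonic Oscillators: Growth Law and Saturation Value

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyse the out-of-time-order correlator (OTOC) of the oscillator $H=\frac12p^2+\frac12x^2+gx^4$ without expanding in $g$ and without a cutoff on the levels. We prove a quadratic bound on its growth, with one constant for all couplings, temperatures and times. At high temperature we find its explicit asymptotic form, from the quadratic rise through saturation, up to times given by any fixed power of the number of occupied levels. The saturation value is not $2\langle x^2\rangle_T\langle p^2\rangle_T$, as perturbative and numerical studies have suggested. It is larger by a factor $R(gT)$ that lies between $5/3$ and $2$. For all but countably many $g$, the time-averaged OTOC exceeds $2.15\,\langle x^2\rangle_T\langle p^2\rangle_T$ at every temperature. At weak coupling and fixed temperature, a closed formula shows that the saturation seen at second order is a collapse followed by a revival.

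## 1 Introduction

The out-of-time-order correlator

$$C_T(t)=-\langle[x(t),p]^2\rangle_T \tag{1.1}$$

goes back to Larkin and Ovchinnikov [1]. It became a common probe of quantum chaos through the work of Kitaev [2] and of Maldacena, Shenker and Stanford [3]. Its classical counterpart is the mean of $(\partial x(t)/\partial x(0))^2$. In a chaotic system one expects exponential growth, followed by saturation at

$$2\langle x^2\rangle_T\langle p^2\rangle_T. \tag{1.2}$$

Hashimoto and collaborators developed the calculation of (1.1) in the energy basis [4, 5]. With their method Romatschke [6] found numerically that the pure quartic oscillator has a power-like rise and a plateau roughly consistent with (1.2). He also traced its fast and slow oscillations to the first and second differences of the spectrum. For

$$H=\tfrac12p^2+V(x),\qquad V=\tfrac12x^2+gx^4,\qquad g>0,\quad\hbar=1, \tag{1.3}$$

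Huang computed the OTOC to first [7], second [8] and third [9] order in $g$, with truncated thermal sums. The second-order paper reports quadratic behaviour at early times and saturation near (1.2). The third-order paper also reports a window of exponential growth.

In related work, AlMasri and Reboiro [10] obtained a $t^2$ law for Kerr-type oscillators in a truncated Wigner approximation. Goldfriend and Kurchan [11] used action-angle operators for noisy integrable systems. Semiclassical and quasiclassical accounts of saturation are given in [12, 13].

Here we treat the exact Hamiltonian (1.3). Let $L(E)>0$ be the turning point, $V(L)=E$, and define

$$N(E)=L^2\sqrt{1+2gL^2},\qquad \gamma(E)=\frac{2gL^2}{\sqrt{1+2gL^2}}. \tag{1.4}$$

Without an argument, $N$ and $\gamma$ are taken at $E=T$. Then $N\asymp T(1+gT)^{-1/4}$ measures the number of occupied levels, and $\gamma\asymp gT(1+gT)^{-3/4}$ measures the thermal spread of the classical frequency.

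**Theorem 1.** There is a constant $K$ such that, for all $g>0$, $T>0$ and real $t$,

$$\boxed{C_T(t)\le K\left[1+\min(\gamma|t|,N)^2\right].} \tag{1.5}$$

Let $\omega(I)$ be the frequency of the classical orbit of action $I$, and let $x_j(I)$, $p_j(I)$ be its Fourier coefficients. Write $\langle\cdot\rangle_{\rm cl}$ for the classical Gibbs average, and put

$$\boxed{S_T(t)=4\sum_{j,k\ {\rm odd}}\Big\langle |x_j|^2|p_k|^2\sin^2\frac{jk\,\omega'(I)\,t}{2}\Big\rangle_{\rm cl}.} \tag{1.6}$$

Section 2.2 gives all the ingredients in closed form.

**Theorem 2.** Let $g,T,t$ vary so that $N\to\infty$ and $\gamma t\to\infty$. Suppose that either

- (i) $\gamma t/N\to0$, or
- (ii) $gT$ stays bounded away from zero and $\gamma t\le N^\alpha$ for some fixed $\alpha$.

Then $C_T(t)/S_T(t)\to1$.

Case (ii) includes $T\to\infty$ at any fixed coupling. Let $\overline{C_T}$ denote the infinite-time average of $C_T(t)$.

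**Theorem 3.** (a) As $N\to\infty$, uniformly in $g$,

$$\boxed{\frac{\overline{C_T}}{2\langle x^2\rangle_T\langle p^2\rangle_T}=R(gT)+o(1),\qquad \frac53<R<2.} \tag{1.7}$$

The function $R$ is given in (5.3), and its limits are $R(0^+)=2$ and $R(\infty)=5/3$. In case (ii) with $\gamma t/N\to\infty$, (1.7) also holds for $C_T(t)$ itself.

(b) For all $g>0$ outside a countable set, and for every $T>0$,

$$\boxed{\overline{C_T}\ge\Big(\tfrac32+\sqrt{\tfrac37}\Big)\langle x^2\rangle_T\langle p^2\rangle_T>2.15\,\langle x^2\rangle_T\langle p^2\rangle_T.} \tag{1.8}$$

Section 2 collects known quantum and classical relations. Section 3 derives a formula for the commutator whose error does not grow with time, and proves Theorem 1. Section 4 performs the thermal sum and proves Theorem 2. Section 5 proves Theorem 3 and examines the second-order approximation. Section 6 discusses the limits of the results, and two appendices supply auxiliary estimates.

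## 2 OTOC in Quantum Theory

### 2.1 Quantum Oscillator: Energy Basis and Moments

The levels $E_n$ are simple, and $|n\rangle$ has parity $(-1)^n$. With $\beta=1/T$ and $\rho_n=e^{-\beta E_n}/Z$, we have, as in [4],

$$C_T(t)=\sum_n\rho_nc_n(t),\qquad c_n(t)=\big\|[x(t),p]\,|n\rangle\big\|^2. \tag{2.1}$$

The probability density $w$ of an eigenstate obeys $\hbar^2w'''=8(V-E)w'+4V'w$. Integration against $x^{k+1}$ gives the moment recursion

$$(k+1)E\langle x^k\rangle+\frac{\hbar^2}8(k+1)k(k-1)\langle x^{k-2}\rangle=(k+1)\langle x^kV\rangle+\frac12\langle x^{k+1}V'\rangle. \tag{2.2}$$

Let $X_n,P_n,Q_n$ be the expectations of $x^2,p^2,x^4$ in $|n\rangle$. The cases $k=0$ and $k=2$ yield

$$E_n=X_n+3gQ_n,\qquad P_n=X_n+4gQ_n,\qquad 4E_n=X_n+3P_n, \tag{2.3}$$

$$3E_nX_n+\tfrac34=2Q_n+5g\langle n|x^6|n\rangle. \tag{2.4}$$

We combine these with positivity, as in the bootstrap method [14]. By Cauchy–Schwarz, $\langle n|x^6|n\rangle\ge Q_n^2/X_n$, so the right side of (2.4) is at least $\frac53E_nQ_n/X_n$. The uncertainty relation gives $\frac34\le3X_nP_n\le4X_nE_n$. Hence

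$$Q_n\le\tfrac{21}5X_n^2. \tag{2.5}$$

### 2.2 Classical Oscillator: Action-angle Variables

The classical orbit is $x=L\,{\rm cn}(\sqrt{1+4gL^2}\,t\,|\,m)$, with $m=2gL^2/(1+4gL^2)$. Write $x=\sum_jx_je^{ij\theta}$ and $p=\sum_jp_je^{ij\theta}$, where $\theta=\omega t$. The Fourier series of cn contains only odd $j$ and gives

$$\omega=\frac{\pi\sqrt{1+4gL^2}}{2\mathbf K(m)},\qquad x_j=\frac{\omega}{\sqrt{2g}}\,{\rm sech}\frac{j\pi\mathbf K(1-m)}{2\mathbf K(m)},\qquad p_j=ij\omega x_j. \tag{2.6}$$

Here $\mathbf K$ is the complete elliptic integral.

The action is $I=\frac1{2\pi}\oint p\,dx=E\,{}_2F_1(\frac14,\frac34;2;-16gE)$. Its hypergeometric equation reads $E(1+16gE)\,d^2I/dE^2=-3gI$. Since $\omega=dE/dI$, it follows that

$$\omega'(I)=\frac{3gI\omega^3}{E(1+16gE)}. \tag{2.7}$$

The average $\langle\cdot\rangle_{\rm cl}$ has weight proportional to $e^{-\beta E(I)}dI$.

Let $X(I)$, $P(I)=I\omega$ and $Q(I)$ be the orbit averages of $x^2,p^2,x^4$. They satisfy (2.3), and also (2.4) without the term $\frac34$. The argument for (2.5) therefore gives

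$$X^2\le Q\le\tfrac95X^2. \tag{2.8}$$

## 3 Nonperturbative OTOC of Anharmonic Oscillator: Basic Analytical Formulas

Below, $K$ may change from line to line. Neither $K$ nor the constants in $O(\cdot)$ depend on $g$, $T$, $n$ or $t$. For a vector, $O(\cdot)$ refers to its norm.

### 3.1 Scaling and Elementary Bounds

Choose a reference energy $E_*$ and put $x=L(E_*)y$, $p=\sqrt{2E_*}\,\eta$ and $H=2E_*\mathcal H$. Then

$$\mathcal H=\tfrac12\eta^2+V_s(y),\qquad V_s=\tfrac12\left[(1-s)y^2+sy^4\right],\qquad [y,\eta]=ih, \tag{3.1}$$

where $h=1/N(E_*)$ and $s=gL(E_*)^4/E_*\in(0,1)$. Equivalently, $4gE_*=s/(1-s)^2$. We denote the scaled levels by $e_n$.

In scaled variables, write the classical energy as $\mathcal E(I)=I+s\,\mathcal U(I)$. On compact ranges of positive energy, the action-angle variables are smooth in $s\in[0,1]$. Since $\mathcal E=I$ at $s=0$, the function $\mathcal U$ is smooth in $s$ as well. Equation (2.7) becomes

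$$\mathcal U''=\frac{3I\,\mathcal E'^3}{2\mathcal E\,[(1-s)^2+8s\mathcal E]}>0\qquad(0\le s\le1). \tag{3.2}$$

Let $B$ stand for $y$ or $\eta$. When $e_n$ and $h$ are bounded,

$$\|B(1+\mathcal H)^{-1}\|\le K,\qquad \|(\mathcal H-e_n)B|n\rangle\|\le Kh. \tag{3.3}$$

The first bound follows from $V_s\ge0$ and $V_s\ge\frac12y^2-\frac18$. The second follows from $[\mathcal H,y]=-ih\eta$ and $[\mathcal H,\eta]=ihV_s'$, because (2.2) bounds $s\langle y^6\rangle$.

Now take $E_*=E_n$, so that $e_n=\frac12$. We compare $\mathcal H$ with a harmonic oscillator from below, and with the box $|y|\le\frac12$ from above. The min–max principle gives

$$h(n+\tfrac12)-\tfrac18\le\tfrac12\le\tfrac12\pi^2h^2(n+1)^2+\tfrac18.$$

Together with (3.3) and $[x(t),p]=h^{-1}[y(t),\eta]$, this shows that

$$N(E_n)\asymp n+1,\qquad c_n(t)\le K(n+1)^2. \tag{3.4}$$

### 3.2 Energy and State

The next two lemmas are versions of the all-orders Bohr–Sommerfeld rule [15] and of the correspondence between matrix elements and Fourier coefficients [16]. We prove them because we need uniformity in the coupling, including a factor $s$ in the spectral error.

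We use two standard facts about Weyl quantization ${\rm Op}$ [17, Chs. 7–9].

- Operator norms are bounded by finitely many derivatives of the symbol. Products obey the Moyal expansion, in which a commutator has only odd powers of $h$.
- For $f\in C_c^\infty$, the operator $f(\mathcal H)$ has a Schwartz symbol with a full expansion in $h$, of the form $f(\mathcal H_{\rm cl})+O(h^2)$. Taking traces gives Weyl's law: an action interval of length $\epsilon$ contains $(1+o(1))\epsilon/h$ levels.

These estimates are uniform in $s$. Indeed, the quartic symbol satisfies $|\partial^a\mathcal H_{\rm cl}|\le K(1+\mathcal H_{\rm cl})$ and $1+\mathcal H_{\rm cl}\ge\frac12(1+y^2+\eta^2)$ for all $s\in[0,1]$.

Fix a compact interval $W\subset(0,\infty)$ and an integer $M\ge3$. Constants may now depend on $W$ and $M$.

**Lemma 1.** For small $h$, the levels in a neighbourhood of $W$ have the form

$$e_n=I_n+s\left[\mathcal U_h(I_n)+O(h^M)\right],\qquad I_{n+1}-I_n=h, \tag{3.5}$$

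where $\mathcal U_h=\mathcal U+O(h^2)$ together with each derivative.

*Proof.* **Step 1: a raising operator.** Choose a compact interval $W'\subset(0,\infty)$ containing $W$ in its interior. Take $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ near $W'$. Set

$$A_j={\rm Op}\big(\chi(\mathcal H_{\rm cl})e^{ij\theta}\big).$$

Extend the function $\mathcal E^{-1}$ from a neighbourhood of ${\rm supp}\,\chi$ to a function $F_0(e)=e+sf_0(e)$, with $f_0$ bounded in $C_c^\infty(\mathbb R)$ and $F_0'\ge1/K$. Then

$$[F_0(\mathcal H),A_1]=hA_1+O(sh^3).$$

The factor $s$ appears because $V_s'''=12sy$ and because $f_0$ is multiplied by $s$.

We improve this relation order by order. Suppose that the leading error symbol over $W'$ is $sh^{m+1}r(I,\theta)$, with $m\ge2$. Add $sh^mf$ to the function of $\mathcal H$, and add $sh^mb(I,\theta)e^{i\theta}$ to the symbol of the raising operator. Both corrections are cut off away from $W'$. The leading error cancels if

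$$\frac{df}{dI}-i\,\partial_\theta b=-re^{-i\theta}.$$

The angular mean of this equation determines $f$, and integration in $\theta$ then determines $b$.

After finitely many steps we obtain $F=F_0+O(sh^2)$ and $A=A_1+O(h^2)$ such that

$$\big\|\,(F(\mathcal H)-F(e_n)-h)A|n\rangle\big\|\le Ksh^{M+1}\qquad(e_n\in W'). \tag{3.6}$$

Error symbols supported away from $W'$ contribute $O(sh^\infty)$ here. Replacing $F$ by its real part can only decrease the left side. We may thus take $F$ real, and it is increasing for small $h$. We also have $A^\dagger A=\chi(\mathcal H)^2+O(h)$.

**Step 2: labelling the levels.** Put $\nu_n=F(e_n)/h$. Suppose that an interval $[a,b]$ contains $\ell=1$ or $2$ of these numbers, with $e_n\in W'$. The images of their eigenvectors under $A$ are almost orthonormal. By (3.6) they lie, up to $O(h)$, in the spectral subspace for

$$[a+1-h^2,\;b+1+h^2].$$

This new interval therefore contains at least $\ell$ of the $\nu_n$.

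If two levels near $W$ had $|\nu_n-\nu_{n'}|\le\frac34$, we could repeat this $\epsilon/h$ times, for a small fixed $\epsilon$. The resulting intervals would be disjoint and would contain two levels each, contradicting Weyl's law. So all gaps exceed $\frac34$.

The case $\ell=1$ supplies a level within $h^2$ of $\nu_n+1$. It must be $\nu_{n+1}$, and every other level is at distance at least $\frac12$ from $\nu_n+1$. With suitable phases for the eigenvectors, (3.6) now gives

$$A_{\pm1}|n\rangle=|n\pm1\rangle+O(h),\qquad F(e_{n+1})-F(e_n)=h+O(sh^{M+1}). \tag{3.7}$$

Sum the second relation over $O(1/h)$ levels, and define $\mathcal U_h$ by $F^{-1}(I)=I+s\,\mathcal U_h(I)$. This proves (3.5). ∎

### 3.3 Matrix Elements

Let $B_j(e)$ be the Fourier coefficients of $B$ on the orbit of energy $e$. On $W$, they and their $e$-derivatives decay faster than any power of $j$, uniformly in $s$. Put $J=\lfloor h^{-1/2}\rfloor$.

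**Lemma 2.** For $e_n\in W$ and small $h$,

$$\Big\|(1+\mathcal H)\Big(B|n\rangle-\sum_{|j|\le J}B_j(e_n)|n+j\rangle\Big)\Big\|\le Kh. \tag{3.8}$$

*Proof.* A compactly supported symbol $u$ that vanishes on the orbit $\mathcal H_{\rm cl}=e_n$ factors as $u_1(\mathcal H_{\rm cl}-e_n)$. Hence ${\rm Op}(u)|n\rangle=O(h)$, with a constant controlled by finitely many derivatives of $u$. Combining this with the product formula gives, for some fixed $d$,

$$A_{j\pm1}|n\rangle=A_{\pm1}A_j|n\rangle+O\big(h(1+|j|)^d\big).$$

We have $A_0|n\rangle=|n\rangle+O(h)$ and $\|A_{\pm1}\|\le1+O(h)$. Induction with (3.7) gives

$$A_j|n\rangle=|n+j\rangle+O\big(h(1+|j|)^{d+1}\big)\qquad(|j|\le J).$$

The symbol $\chi\cdot\big(B-\sum_jB_j(e_n)e^{ij\theta}\big)$ vanishes on the orbit. Therefore

$$B|n\rangle=B\chi(\mathcal H)|n\rangle=\sum_jB_j(e_n)A_j|n\rangle+O(h).$$

The norms $\|A_j\|$ grow at most polynomially in $j$. The rapid decay of $B_j$ thus proves (3.8) without the factor $1+\mathcal H$.

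That factor is bounded on the spectral subspace $\mathcal H\le1+\max W$. On the complementary subspace the finite sum has no component, and $1+\mathcal H\le K(\mathcal H-e_n)$. There (3.3) gives the required bound. ∎

### 3.4 OTOC at All Times: Quadratic Bound

We apply Lemma 2 twice to each of $y(t)\eta|n\rangle$ and $\eta y(t)|n\rangle$. Time evolution preserves the weighted norm in (3.8). By (3.3), the second operator therefore maps the first remainder to a vector of size $O(h)$, whatever the value of $t$. Replacing $B_j(e_{n+k})$ by $B_j(e_n)$ costs $O(h|k|)$ after summation over $j$, and this is summable against the other coefficient.

Multiplying by $1/h$, we obtain

$$\boxed{[x(t),p]|n\rangle=\sum_{|j|,|k|\le J}x_jp_k\,e^{it(E_{n+j}-E_n)}\big(e^{it\Delta_{jk}}-1\big)|n+j+k\rangle+O(1),} \tag{3.9}$$

$$\Delta_{jk}=E_{n+j+k}-E_{n+j}-E_{n+k}+E_n.$$

The coefficients are evaluated at energy $E_n$. The remainder is bounded for all $t$ because the phases contain the exact energies.

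Define

$$\tau=2E_*ht,\qquad \Lambda=s\tau=\gamma(E_*)t,\qquad \sigma=h\Lambda.$$

Lemma 1 gives

$$t(E_{n+j}-E_n)=j\tau+\Lambda\Big[\int_0^j\mathcal U_h'(I_n+ha)\,da+O(h^{M-1})\Big], \tag{3.10}$$

$$t\Delta_{jk}=\sigma\Big[\int_0^j\!\!\int_0^k\mathcal U_h''(I_n+ha+hb)\,db\,da+O(h^{M-2})\Big]. \tag{3.11}$$

In particular, $|e^{it\Delta_{jk}}-1|\le K|jk|\min(|\sigma|,1)$.

*Proof of Theorem 1.* Take $E_*=E_n$. For small $h$, (3.9) yields

$$c_n(t)\le K\big[1+\min\big(\gamma(E_n)|t|,\,N(E_n)\big)^2\big]. \tag{3.12}$$

For the remaining values of $h$, the index $n$ is bounded and (3.12) follows from (3.4).

By (1.4), the functions $\gamma(E)$ and $N(E)/E^{3/4}$ increase, while $\gamma(E)/E$ and $N(E)/E$ decrease. Hence

$$c_n(t)\le K(1+E_n/T)^2\big[1+\min(\gamma|t|,N)^2\big]. \tag{3.13}$$

With $v=(n+1)/N$, the same monotonicity and (3.4) give

$$K^{-1}\min(v,v^{4/3})\le E_n/T\le K\max(v,v^{4/3}). \tag{3.14}$$

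For $N\ge1$, this implies $Z\asymp N$ and $\sum_n\rho_n(1+E_n/T)^2\le K$, which proves (1.5).

For $N<1$ we use (3.4). The thermal mean of $(n+1)^2$ increases with $T$, so it is at most its value at $N=1$. By (3.14), that value is bounded uniformly in $g$. ∎

## 4 Nonperturbative OTOC of Anharmonic Oscillator: Thermal Summations

### 4.1 Dephasing of the Level Sum

At late times the phases of neighbouring levels differ by many multiples of $2\pi$. The thermal sum is then no longer a Riemann sum, and we need the following estimate. It is proved in Appendix A.

**Lemma 3.** Let $I_n$ run through a grid of spacing $h\to0$ in a compact interval, and let $w$ be continuous there. Let real functions $\phi_h$ converge, with all derivatives, to a real-analytic function $\phi$. Suppose that $\Lambda\to\infty$ and that either

- $h\Lambda\to0$ and $\phi$ is not constant, or
- $\Lambda\le h^{-\alpha}$ for some fixed $\alpha$, and $\phi$ is not a polynomial.

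Then $h\sum_nw(I_n)e^{i\Lambda\phi_h(I_n)}\to0$.

By (3.2), $\mathcal U'$ is never constant. For $s>0$, the analytic function $\mathcal E$ grows like $I^{4/3}$, so neither $\mathcal U'$ nor $\mathcal U''$ is a polynomial. The two alternatives of the lemma therefore match cases (i) and (ii) of Theorem 2.

### 4.2 Thermal OTOC from Growth to Saturation

*Proof of Theorem 2.* Take $E_*=T$, so that $h=1/N$, $\Lambda=\gamma t$ and $\sigma=\gamma t/N$. Put $\mu=\min(\sigma,1)$, and note that $N\mu\to\infty$. It suffices to treat sequences along which $s$ converges and $\sigma\to\sigma_*\in[0,\infty]$. We show that $C_T/(N\mu)^2$ and $S_T/(N\mu)^2$ have the same positive limit.

We first make three reductions.

1. By (3.13) and (3.14), the levels outside a sufficiently large fixed window $W$ contribute arbitrarily little.
2. The remainder in (3.9) is negligible compared with $N\mu$.
3. The terms of (3.9) with $\max(|j|,|k|)>J_0$ have total norm at most $KN\mu\sum|jk\,y_j\eta_k|$, summed over these indices. The last sum is arbitrarily small for a large fixed $J_0$.

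The first and third reductions also apply to $S_T$. Indeed, scaling at energy $E$ bounds its integrand by $K\min(\gamma(E)t,N(E))^2$.

Moreover, $hZ\to\int_0^\infty e^{-2\mathcal E}dI$. Apart from this normalization, we are left with finitely many terms

$$h\sum_{e_n\in W}e^{-2e_n}\,y_j\eta_k\,y_{j'}^*\eta_{k'}^*\;e^{it(E_{n+j}-E_{n+j'})}\,\frac{(e^{it\Delta_{jk}}-1)(e^{-it\Delta_{j'k'}}-1)}{\mu^2}, \tag{4.1}$$

with odd indices and $j+k=j'+k'$. Choose $M$ so that $\Lambda h^{M-1}\to0$. By (3.10), the first phase in (4.1) is

$$(j-j')\tau+\Lambda\phi_h(I_n)+o(1),\qquad \phi_h\to(j-j')\,\mathcal U'.$$

*Case $\sigma_*<\infty$.* By (3.11), $(e^{it\Delta_{jk}}-1)/\mu$ differs by $O(h)$ from $(e^{i\sigma jk\mathcal U''}-1)/\mu$. The latter converges uniformly to a continuous function of $I$. Lemma 3 therefore removes the terms with $j\ne j'$.

The terms with $j=j'$ are Riemann sums. Since $\sigma\mathcal U''=\omega't$, they have the same limits as the corresponding terms of (1.6).

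*Case $\sigma_*=\infty$.* This occurs only under (ii), and then $\mu=1$. Multiply out the brackets in (4.1).

If $j\ne j'$, the phases (3.11) change $\phi_h$ by $O(h)$ and leave its limit unchanged. Lemma 3 again removes these terms.

If $j=j'$, the brackets equal $2-2\cos t\Delta_{jk}$. Lemma 3 removes the cosine, now with $\sigma$ in place of $\Lambda$ and $\phi=jk\,\mathcal U''$. The corresponding cosine in (1.6) disappears on integration by parts away from the finitely many zeros of $\mathcal U'''$ in the window. By Parseval's identity, both quantities are then

$$2\langle XP\rangle_{\rm cl}\,(1+o(1)). \tag{4.2}$$

It remains to check that the common limit is positive, which follows from the term $j=k=1$. Its coefficient is nonzero. For $\sigma_*=0$ it contains $(\mathcal U'')^2>0$. For $0<\sigma_*<\infty$ it contains $\sin^2(\sigma_*\mathcal U''/2)$, where $\mathcal U''$ is not constant. For $\sigma_*=\infty$ positivity is clear from (4.2). ∎

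We add two comments.

1. In case (i), the proof gives the quadratic law

   $$C_T(t)=(1+o(1))\,t^2\Big\langle\omega'^2\sum_jj^2|x_j|^2\sum_kk^2|p_k|^2\Big\rangle_{\rm cl}\asymp\gamma^2t^2. \tag{4.3}$$

   For $gT\to0$ this reduces to $18g^2T^2t^2$. Equations (4.2) and (4.3) show that both branches of (1.5) have the correct order. At large $N$ the rise towards order $N^2$ is a power law, so the exponential stage proposed in [9] is absent in this limit.

2. The rise (4.3) is distinct from the Taylor term at $t=0$. The equation of motion gives $c_n(t)=1-(1+12gX_n)t^2+\cdots$, whose expansion in $g$ is the early-time formula of [8]. That term describes an initial decrease.

## 5 OTOC at Late Times and Validity of Perturbation Theory

### 5.1 Exact Time Average

The vectors $x|n\rangle$ and $p|n\rangle$ lie in the domain of $H$, and $x(1+H)^{-1}$ and $p(1+H)^{-1}$ are bounded. Hence $x(t)p|n\rangle$ and $px(t)|n\rangle$ are uniform limits of trigonometric polynomials. By (3.4), so is $C_T(t)$.

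It follows that $\overline{C_T}$ exists and can be computed term by term. It also follows that $C_T(t)$ returns arbitrarily close to $C_T(0)=1$ at arbitrarily late times. Some upper limit on $t$ in Theorem 2 is therefore necessary.

The frequencies in $\langle n|x(t)p\,x(t)p|n\rangle$ are $E_n+E_m-E_k-E_l$. Here $m$ has the parity of $n$, while $k$ and $l$ have the opposite parity. The absence of such resonances is commonly assumed [18]. For this model it can be proved outside a countable set of couplings.

Each $E_n(g)$ is real analytic for $g>0$, and its perturbation series

$$E_n=n+\tfrac12+\tfrac34g(2n^2+2n+1)-\tfrac18g^2(2n+1)(17n^2+17n+21)+\cdots \tag{5.1}$$

is asymptotic as $g\to0^+$ [19]. If a frequency vanished identically in $g$, then $n+m=k+l$ and $n^2+m^2=k^2+l^2$. This forces $\{n,m\}=\{k,l\}$, which parity forbids. So, outside a countable set of $g$, none of these frequencies vanishes.

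For such $g$ only $\|px(t)|n\rangle\|^2$ and $\|x(t)p|n\rangle\|^2$ contribute to the average. Since the spectrum is simple,

$$\overline{C_T}=\Sigma_1+\Sigma_2,\qquad \Sigma_1=\sum_{n,k}\rho_n|x_{nk}|^2P_k,\qquad \Sigma_2=\sum_{n,k}\rho_n|p_{nk}|^2X_k. \tag{5.2}$$

### 5.2 Saturation at High Temperature and $2\langle x^2\rangle_T\langle p^2\rangle_T$

*Proof of Theorem 3(a).* No couplings need to be excluded here. With $\mu=1$, the three reductions of Section 4.2 are uniform in $t$, so we may average (4.1) over time.

For $j\ne j'$, its frequencies are $2Th[(j-j')\mathcal E'+O(h)]$. For $j=j'$, the oscillating terms have frequencies $\pm\gamma h[jk\,\mathcal U''+O(h)]$. By (3.2), all of these are nonzero for small $h$, uniformly in $g$. Thus $\overline{C_T}$ equals (4.2).

Lemma 2 and the tail estimate (3.14) also give $\langle x^2\rangle_T\sim\langle X\rangle_{\rm cl}$ and $\langle p^2\rangle_T\sim\langle P\rangle_{\rm cl}=T$. Since $P=I\,dE/dI$, integration by parts gives $\langle XP\rangle_{\rm cl}=T\langle(IX)'\rangle_{\rm cl}$. The ratio in (1.7) is therefore

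$$\boxed{R(gT)=\frac{\langle XP\rangle_{\rm cl}}{\langle X\rangle_{\rm cl}\langle P\rangle_{\rm cl}}=1+\frac{\langle IX'(I)\rangle_{\rm cl}}{\langle X\rangle_{\rm cl}}.} \tag{5.3}$$

By classical scaling, it depends only on $gT$.

To bound it, put $z=X/E\in(0,1)$ and $\epsilon=gE$. Differentiating $X=4E-3I\omega$ and using (2.7), we find

$$\frac{IX'}X=\frac{(4-z)(1+8\epsilon z-\epsilon z^2)}{3z(1+16\epsilon)}. \tag{5.4}$$

The inequalities $\frac23<IX'/X$ and $IX'/X<1$ are equivalent, respectively, to

$$\epsilon z^2(12-z)<4-3z,\qquad 4(1-z)<\epsilon z(16+12z-z^2).$$

By (2.3) and (2.8),

$$3\epsilon z^2\le1-z\le\tfrac{27}5\epsilon z^2. \tag{5.5}$$

The first required inequality holds because its left side is at most $4(1-z)$. The second holds because $\frac{108}5z<16+12z-z^2$ on $[0,1]$. Hence $\frac53<R<2$.

By (5.5), $z\to1$ as $\epsilon\to0$, and $z\asymp\epsilon^{-1/2}$ as $\epsilon\to\infty$. So (5.4) tends to $1$ and $\frac23$ in these limits, which gives $R(0^+)=2$ and $R(\infty)=\frac53$. The statement about $C_T(t)$ itself follows from (4.2). ∎

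Equation (5.3) explains the failure of (1.2). Factorization holds on each energy shell, but a single oscillator has energy fluctuations as large as its mean energy. The thermal average of the product therefore does not factorize.

### 5.3 Saturation at Arbitrary Temperature: A Lower Bound

*Proof of Theorem 3(b).* Write

$$m_k=\langle x^k\rangle_T,\qquad \Pi=\langle p^2\rangle_T=m_2+4gm_4,\qquad u=m_2\Pi,\qquad D=m_4+4gm_6.$$

Appendix B proves the thermal inequalities

$$m_4\ge\tfrac95m_2^2,\qquad D\ge3Tm_2,\qquad \Pi^2\le T^2+\tfrac14(1+12gm_2). \tag{5.6}$$

The first of these, with $m_6\ge m_4^2/m_2$, gives $D\ge\frac95u$. It also gives $m_2(1+12gm_2)\le\frac53\Pi$. Inserting this in the other two, and putting $\zeta=5/(12u)$, we obtain

$$D\ge\tfrac95u,\qquad D^2\ge9u^2(1-\zeta). \tag{5.7}$$

**The term $\Sigma_1$.** Let a hat denote the average over $k$ with the probability weights $m_2^{-1}\sum_n\rho_n|x_{nk}|^2$. Then $\Sigma_1=m_2\hat P$. The sum rule $\sum_k|x_{nk}|^2E_k=E_nX_n+\frac12$, together with (2.3) and (2.4), gives

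$$m_2(\hat X+3\hat P)=4m_2\hat E=1+m_4+\tfrac53D. \tag{5.8}$$

If $\hat X\ge m_4/m_2$, then (2.3) and Jensen's inequality give

$$\hat P\ge\hat X+4g\hat X^2\ge\frac{m_4}{m_2^2}\,\Pi\ge\tfrac95\Pi.$$

Otherwise (5.8) gives $\Sigma_1\ge\frac13+\frac59D$, that is,

$$\frac{\Sigma_1}u\ge\frac45\zeta+\frac{5D}{9u}.$$

For $\zeta\ge\frac58$, the first bound in (5.7) makes this at least $\frac32$. For $\zeta\le\frac58$, the second makes it at least $\frac45\zeta+\frac53\sqrt{1-\zeta}$. This function is concave and exceeds $\frac32$ at both $\zeta=0$ and $\zeta=\frac58$. In every case,

$$\Sigma_1\ge\tfrac32u. \tag{5.9}$$

**The term $\Sigma_2$.** Let $f$ be the inverse of $X\mapsto X+\frac{63}5gX^2$ on $[0,\infty)$. It is increasing, and $Ef(E)$ is convex. Equations (2.3) and (2.5) give $X_k\ge f(E_k)$ and $E_n\ge\frac34P_n$. Symmetrization in $n$ and $k$ shows that

$$\sum_{n,k}\rho_n|p_{nk}|^2[f(E_k)-f(E_n)]=\tfrac12\sum_{n,k}|p_{nk}|^2(\rho_n-\rho_k)[f(E_k)-f(E_n)]\ge0.$$

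With Jensen's inequality, we conclude that

$$\Sigma_2\ge\sum_n\rho_nP_nf(\tfrac34P_n)\ge\Pi f(\tfrac34\Pi).$$

Finally, $\frac34\Pi\ge\frac34m_2+\frac{27}5gm_2^2$. Since $\sqrt{3/7}<\frac34$ and $\frac{63}5\cdot\frac37=\frac{27}5$, this implies $f(\frac34\Pi)\ge\sqrt{3/7}\,m_2$. Thus $\Sigma_2\ge\sqrt{3/7}\,u$, and adding (5.9) proves (1.8). ∎

### 5.4 Validity of the Second-order Approximation

We now fix $T$ and let $g\to0$. In this subsection, error constants may depend on $n$ and $T$.

For fixed $n$, the eigenfunction converges in norm to the harmonic one [19]. Recursion (2.2) and the Schrödinger equation bound it in Schwartz space, so it converges there too. The argument for (3.9) then applies with harmonic matrix elements and exact energies.

Put $\omega_n=E_{n+1}-E_n$ and $\delta_n=\omega_n-\omega_{n-1}$. Uniformly in $t$, we obtain

$$\begin{aligned}c_n(t)={}&\big[(n+1)\cos\omega_nt-n\cos\omega_{n-1}t\big]^2\\&+(n+1)(n+2)\sin^2\frac{\delta_{n+1}t}2+n(n-1)\sin^2\frac{\delta_{n-1}t}2+o(1).\end{aligned} \tag{5.10}$$

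By (3.4) and $E_n\ge n+\frac12$, we may take this limit under the thermal sum, where $\rho_n\to(1-q)q^n$ with $q=e^{-\beta}$. An average over $[t,t+\pi]$ removes the frequencies near $2$. After shifting the summation index, what remains is

$$\tfrac12+\coth^2\tfrac\beta2-(1+\cosh\beta)(1-q)\sum_{n\ge1}q^nn(n+1)\cos\delta_nt+o(1).$$

By (5.1), $\delta_n=3g-\frac{51}2g^2(n+\frac12)+O(g^3)$. Set $\varphi=\frac{51}2g^2t$ and use $\sum_nn(n+1)z^n=2z/(1-z)^3$. Uniformly for bounded $g^2t$,

$$\boxed{\frac1\pi\int_t^{t+\pi}\!C_T(t')\,dt'=\frac12+\coth^2\frac\beta2-(1-q)(1+q)^2\,{\rm Re}\frac{e^{3i(gt-\varphi/2)}}{(1-qe^{-i\varphi})^3}+o(1).} \tag{5.11}$$

This formula accounts for the qualitative observations of [7, 8].

1. The first-order spectrum corresponds to $\varphi=0$. It gives an undamped oscillation of frequency $3g$.

2. The second-order spectrum damps this oscillation. For large fixed $T$, this happens at $t\sim1/(g^2T)$. The constant term is $2+\tanh^2(\beta/2)$ times the value (1.2).

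3. The full amplitude returns at $t=4\pi/(51g^2)$. In this limit, the saturation is a collapse followed by a revival, of the kind familiar from wave packets [20]. By contrast, at fixed $g$ and $T\to\infty$, Theorem 2 excludes revivals on every polynomial time scale.

## 6 Discussions

At high temperature the OTOC of the anharmonic oscillator grows quadratically until $t\sim N/\gamma$. At fixed coupling it then settles at $\frac{10}3\langle x^2\rangle_T\langle p^2\rangle_T$ as $T\to\infty$. The plateau comes from dephasing of the second differences of a regular spectrum, so it is not evidence of chaos.

The results have the following limits.

- The constant in Theorem 1 has not been evaluated, and Theorem 2 gives no rate of convergence.
- When $gT\to0$ and $T\to\infty$ together, we obtain the quadratic rise and the time average, but not the pointwise behaviour for $t\gtrsim N/\gamma$.
- Theorem 3(b) omits a countable set of couplings.

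Two questions seem worth further study.

- The limits (1.7) and (5.11) suggest that the best constant in (1.8) is $10/3$. We have not proved this.
- For coupled oscillators such as those of [5], the energy fluctuations are also of relative order one. It would be useful to compare their plateau with the energy-resolved product (4.2), in place of (1.2).

## Appendix A: Proof of Lemma 3

Only finitely many derivatives of $\phi$ will be used. Under the first hypothesis only $\phi'$ is needed. Each of these derivatives has finitely many zeros, and we discard small neighbourhoods of them. We also approximate $w$ by step functions. It then suffices to take $w=1$ on an interval where the relevant derivatives of $\phi_h$ are bounded above and away from zero.

If $h\Lambda\to0$, the normalized sum differs from $\int e^{i\Lambda\phi_h}dI$ by $O(h\Lambda)$. Integration by parts shows that this integral is $O(1/\Lambda)$. This covers the first hypothesis, and also the range $\Lambda\le h^{-1/2}$ of the second.

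For $h^{-1/2}<\Lambda\le h^{-\alpha}$, let $k\ge2$ be the smallest integer with $\lambda=\Lambda h^k\le h^{1/2}$. Then $k$ is bounded in terms of $\alpha$, and $\lambda>h^{3/2}$.

We use van der Corput's estimate [21, Theorem 5.13]. If $\Phi$ is real and $|\Phi^{(k)}|\asymp\lambda$ on an interval of length $\ell\ge1$, then

$$\frac1\ell\Big|\sum_ne^{i\Phi(n)}\Big|\le K\Big(\lambda^{1/(2^k-2)}+\ell^{-4/2^k}\lambda^{-1/(2^k-2)}\Big).$$

Apply this with $\Phi(n)=\Lambda\phi_h(I_n)$ and $\ell\asymp1/h$. The first term tends to zero because $\lambda\le h^{1/2}$. The second is at most a constant times $h$ raised to the power

$$\frac4{2^k}-\frac{3}{2(2^k-2)},$$

which is positive for $k\ge2$. ∎

## Appendix B: Proof of the Inequalities (5.6)

**First inequality.** For convex $V$, the kernel of $e^{-\beta H}$ is log-concave [22]. The thermal position density is therefore even and decreasing in $|x|$. Such a density is a mixture of uniform densities on intervals $[-a,a]$. Averaging over the mixture gives

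$$m_4=\tfrac15\langle a^4\rangle\ge\tfrac15\langle a^2\rangle^2=\tfrac95m_2^2.$$

**Second inequality.** Use $3x^2=i[p,x^3]$, $[H,p]=iV'$ and Duhamel's formula for $[e^{-\beta H},p]$. They give

$$3m_2=\frac1Z\int_0^\beta{\rm Tr}\big(e^{-(\beta-r)H}V'(x)\,e^{-rH}x^3\big)\,dr.$$

The heat kernel is positive and symmetric. The normalized trace is therefore the mean of $V'(\xi_1)\xi_2^3$ under a symmetric probability law whose marginals are the thermal density. Both $V'$ and $x^3$ increase, so

$$[V'(\xi_1)-V'(\xi_2)](\xi_1^3-\xi_2^3)\ge0.$$

The mean is thus at most $\langle x^3V'\rangle_T=D$, and $3m_2\le\beta D$.

**Third inequality.** Put $E_{kn}=E_k-E_n$ and $w_{nk}=(\rho_n-\rho_k)E_{kn}|x_{nk}|^2\ge0$. The identities $[x,[H,x]]=1$, $[p,[H,p]]=V''$ and $|p_{nk}|=|E_{kn}x_{nk}|$ give

$$\sum w_{nk}=1,\qquad \sum w_{nk}E_{kn}^2=1+12gm_2,\qquad \Pi=\sum w_{nk}\frac{E_{kn}}2\coth\frac{\beta E_{kn}}2.$$

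Cauchy–Schwarz and $z^2\coth^2z\le1+z^2$ now give $\Pi^2\le T^2+\frac14(1+12gm_2)$. ∎
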